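\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\square$\medskip}

\title{A Short Hardness Proof for Cliques of Upward Rays, Grounded Segments, and Stabbed Unit-Length Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clique in a geometric intersection graph is a set of objects every two of which meet. Keil and Mondal showed that computing a largest clique is NP-hard when the objects are upward rays, grounded segments, or unit-length segments stabbed by a line. Their rays are built one level at a time by successive perturbations, with no bound on the coordinates.
\begin{itemize}
\item We give a short proof of this theorem in which every ray is written down by a formula. Up to a small vertical shift, all rays lie on lines of the form $x=ty-t^3$, and one quadratic identity decides which pairs intersect.
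\item The coordinates have polynomially many bits. Hence the problem remains NP-hard when the objects themselves, and not only their intersection graph, are given as input.
\end{itemize}
\end{abstract}

\section{Introduction}
The \emph{intersection graph} of a family of objects in the plane has the objects as its vertices, two of them being adjacent when they share a point. The \emph{maximum clique problem} asks for as many pairwise intersecting objects as possible. We study this problem for rays and segments. A ray contains its origin, and is \emph{upward} if the $y$-coordinate strictly increases along it. Segments are \emph{grounded} if they all have their lower endpoint on one horizontal line, and \emph{stabbed} if some line meets them all.

\smallskip
\noindent
{\bf Segments and Rays.} In 1990, Kratochv\'{\i}l and Ne\v{s}et\v{r}il~\cite{KN} asked for the complexity of the maximum clique problem in segment intersection graphs. Cabello, Cardinal, and Langerman~\cite{CCL} proved it NP-hard, already for rays. They subdivide a planar graph into a tree together with some short paths between consecutive leaves. They then represent the complement of this subdivision by rays whose origins lie on a sequence of circular arcs, one arc for each level of the tree. These rays are not all upward.

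\smallskip
\noindent
{\bf Grounded and Stabbed Segments.} Middendorf and Pfeiffer~\cite{MP} gave a polynomial-time algorithm for grounded segments whose upper endpoints have a bounded number of distinct heights. Cardinal et al.~\cite{CFMTV} showed that grounded segments and upward rays define the same class of graphs, and the complexity of maximum clique in this class was raised in~\cite{KMMN}. Keil and Mondal~\cite{KM} proved NP-hardness. They start from the decomposition of~\cite{CCL} and build a skeleton of rays that lean alternately left and right. Each skeleton ray is thickened to a strip, which receives the rays of one level of the tree. Those rays are first made concurrent and then moved apart one by one, and a further step inserts the short paths. Since the coordinates are not controlled, their theorem concerns inputs given as abstract graphs. We know of no other proof.

\smallskip
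\noindent
{\bf Contributions.} We prove the hardness theorem of~\cite{KM} for all three types of objects, with a geometric representation as part of the input (Theorem~\ref{thm:main}). The proof needs no tree decomposition, no skeleton, and no induction over levels. We assign to the grid point $(a,b)$ a ray on the line
\[
x=ty-t^3,\qquad\text{where } t=(-2)^{a+b}(5m+a-b)
\]
and $m$ is the size of the grid. The rays of neighboring grid points just touch, and all other pairs cross. Small vertical shifts then decide which of the touching pairs come apart. We quote only two classical facts, on independent sets and on grid drawings of planar graphs. We treat planar graphs of maximum degree three, which is enough for the theorem, whereas~\cite{CCL,KM} represent the complement of a subdivision of every planar graph.

Several ideas come from earlier work. Representing the complement of an even subdivision level by level, and using a parallel copy of a ray to correct the parity of a path, are both due to~\cite{CCL}. Letting the levels lean alternately left and right is from~\cite{KM}, as is the passage from rays to the two kinds of segments. Grid drawings are a standard starting point for geometric reductions; see, e.g.,~\cite{CCJ}. Our lines are dual to points of the curve $y=x^3$, on which three distinct points are collinear exactly when their $x$-coordinates sum to zero. This classical fact is familiar from 3SUM reductions~\cite{GO}. What we add is the explicit representation of the grid and the rule for the shifts.

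\smallskip
\noindent
The table below compares the three constructions.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Starts from & Placement of rays & Upward & Bits per coordinate\\ \hline
\cite{CCL} & tree and short paths & level by level & no & polynomial\\ \hline
\cite{KM} & tree and short paths & level by level & yes & no bound given\\ \hline
Th.~\ref{thm:main} & grid drawing & by a formula & yes & polynomial\\ \hline
\end{tabular}
\end{center}

\section{NP-Hardness for Upward Rays and for Grounded or Stabbed Segments}\label{sec:hard}

We first recall why it is enough to construct rays. Take finitely many upward rays on distinct lines, and a horizontal line $L$ above all their origins and crossing points. Cutting the rays off at $L$ loses no intersection, and reflecting the remaining pieces in $L$ gives grounded segments. Next, let $\lambda$ be an integer larger than the length of every such piece, and keep instead the initial part of length $\lambda$ of each ray. These segments contain the previous pieces and are contained in the rays, so they have the same intersection graph. They all cross $L$, and scaling by $1/\lambda$ gives them unit length. For rays with rational coordinates, both conversions take polynomial time. Here we specify a unit-length segment by one endpoint and a direction vector.

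The plan is to turn a planar graph $G$ into a subdivision $H$ whose vertices sit at grid points, and then to give upward rays for the vertices of $H$ that are disjoint exactly when the vertices are adjacent.

\subsection{Even Subdivisions on the Grid}\label{sec:grid}

Let $\alpha(G)$ be the largest size of an independent set of $G$. An \emph{orthogonal grid drawing} of $G$ places the vertices at distinct integer points and draws each edge as a simple path along the lines of the integer grid, whose interior avoids all vertices and all other edges. We use the following two results.

\begin{lemma}[Garey and Johnson~\cite{GJ}]\label{lem:gj}
Computing $\alpha(G)$ is NP-hard for planar graphs $G$ of maximum degree at most three.
\end{lemma}

\begin{lemma}[Kant~\cite{Kant}; see also Valiant~\cite{Valiant}]\label{lem:draw}
Given an $n$-vertex planar graph of maximum degree at most three, one can compute in polynomial time an orthogonal grid drawing of width and height $O(n)$.
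\end{lemma}

Fix such a graph $G$ and a drawing of it with positive coordinates, and double all coordinates. The drawing now lies in $[1,m]^2$ for an integer $m=O(n)$ with $m\ge 2$. Let $P$ be the set of integer points on the drawing. The \emph{level} of $p=(a,b)$ is $\ell(p)=a+b$, so that $2\le \ell(p)\le 2m$. The \emph{lower neighbors} of $p$ are $(a-1,b)$ and $(a,b-1)$.

Join two points of $P$ whenever one is a lower neighbor of the other. One of the two has odd level, and is therefore the midpoint of a doubled grid edge used by the drawing. The other must be an end of that grid edge, because no point of $P$ has two odd coordinates. Hence the graph on $P$ is exactly the drawing: it is a subdivision of $G$ in which every edge has become a path of even length.

On each of these paths choose one point $p$ of odd level. It has two neighbors on the path, $p^-$ at level $\ell(p)-1$ and $p^+$ at level $\ell(p)+1$. We \emph{split} $p$ into two vertices $p'$ and $p''$, both located at $p$, by replacing the path $(p^-,p,p^+)$ with $(p^-,p',p'',p^+)$. Let $H$ be the resulting graph. It is an \emph{even subdivision} of $G$, that is, every edge of $G$ has received an even number of new vertices. We include the proof of the following standard observation.

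\begin{lemma}[Poljak~\cite{Poljak}]\label{lem:alpha}
$\alpha(H)=\alpha(G)+\frac12\bigl(|V(H)|-|V(G)|\bigr)$.
\end{lemma}
\begin{proof}
It suffices to show that replacing an edge $uv$ with a path $(u,x,y,v)$ increases $\alpha$ by exactly one. An independent set of the old graph omits $u$ or $v$, so we can add $x$ or $y$ to it. Conversely, take an independent set of the new graph. If it contains both $u$ and $v$, then it contains neither $x$ nor $y$, and we delete $u$. Otherwise we delete $x$ and $y$, at most one of which is present. In both cases we lose at most one vertex and obtain an independent set of the old graph.
\end{proof}

We now give each vertex $v$ of $H$ an integer $k(v)$, called its \emph{lift}:
\[
k(p)=\ell(p)\ \text{ if $p$ is not split},\qquad\qquad k(p')=2m+1\ \text{ and }\ k(p'')=0\ \text{ if $p$ is split}.
\]
For vertices $v$ and $w$ located at $p$ and $q$, respectively, write $v\to w$ if $q$ is a lower neighbor of $p$ and $k(v)>k(w)$.

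\begin{lemma}\label{lem:rule}
Two distinct vertices $v,w$ of $H$ are adjacent if and only if they have the same location, or $v\to w$, or $w\to v$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the locations of $v$ and $w$. If $p=q$, the vertices are adjacent. If $p$ and $q$ are at distance more than one, they are not adjacent and neither arrow holds. By symmetry, we may thus assume that $q$ is a lower neighbor of $p$, and must show that adjacency is equivalent to $k(v)>k(w)$. Split points have odd level, so at most one of $p,q$ is split. If neither is, then $v,w$ are adjacent and $k(v)=k(w)+1$. If $p$ is split, then $w$ is adjacent to $p'$ but not to $p''$, and $k(p')>k(w)>k(p'')$. If $q$ is split, then $v$ is adjacent to $q''$ but not to $q'$, and $k(q'')<k(v)<k(q')$.
\end{proof}

\subsection{An Upward Ray Representation of $\overline{H}$}

We define one ray for each point of $P$, and obtain the rays for the vertices of $H$ by shifting these upward according to the lifts.

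\subsubsection{Rays for the Grid Points}

For $p=(a,b)\in P$, put
\[
c_p=5m+a-b,\qquad t_p=(-2)^{\ell(p)}c_p,\qquad h_p=\tfrac14\bigl(3t_p^2+4^{\ell(p)}\bigr),
\]
and define the upward ray
\[
R_p=\bigl\{(x,y)\;:\; x=t_p\,y-t_p^3,\ \ y\ge h_p\bigr\}.
\]
Since $4m\le c_p\le 6m$, the value $|t_p|$ determines first $a+b$ and then $a-b$. So the $t_p$ are distinct nonzero integers. For $p\ne q$, the lines of $R_p$ and $R_q$ cross at height
\[
y_{pq}=\frac{t_p^3-t_q^3}{t_p-t_q}=t_p^2+t_pt_q+t_q^2=\tfrac14\bigl(3t_p^2+(t_p+2t_q)^2\bigr).
\]
For fixed $t_p$, this height is smallest when $t_q$ is near $-t_p/2$, which explains the base $-2$. The next lemma says that $R_p$ starts on the lines of its lower neighbors and then crosses all the other lines.

\begin{lemma}\label{lem:base}
Let $p,q\in P$ be distinct. If $q$ is a lower neighbor of $p$, then $y_{pq}=h_p$. Otherwise, $y_{pq}\ge h_p+1$.
\end{lemma}
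\begin{proof}
Let $d=\ell(q)+1-\ell(p)$ and $z=c_p-(-2)^dc_q$. Then $t_p+2t_q=(-2)^{\ell(p)}z$, and hence
\[
y_{pq}-h_p=4^{\ell(p)-1}(z^2-1).
\]
It is therefore enough to show that $|z|=1$ when $q$ is a lower neighbor of $p$, and $|z|\ge2$ otherwise.

If $d\ne0$, then $q$ is not a lower neighbor of $p$. The number $2^dc_q$ is at least $8m$ or at most $3m$, while $4m\le c_p\le 6m$. Thus $|z|\ge m\ge2$.

If $d=0$ and $p=(a,b)$, then $q=(a-i,\,b-1+i)$ for an integer $i$, and $z=2i-1$. The lower neighbors correspond to $i\in\{0,1\}$, where $|z|=1$. Every other $i$ gives $|z|\ge3$.
\end{proof}

\subsubsection{Rays for the Vertices of $H$}

Let $T=\max_{p\in P}|t_p|$ and $\epsilon=1/(3mT)$. For a vertex $v$ located at $p$, let $r_v$ be the ray $R_p$ translated by $(0,\epsilon k(v))$. It lies on the line $x=t_p\bigl(y-\epsilon k(v)\bigr)-t_p^3$, and its origin has height $h_p+\epsilon k(v)$.

\begin{lemma}\label{lem:rays}
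For distinct vertices $v,w$ of $H$, the rays $r_v$ and $r_w$ lie on distinct lines, and they are disjoint if and only if $v$ and $w$ are adjacent.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the locations of $v$ and $w$. If $p=q$, then $v$ and $w$ are adjacent. Their lifts differ and $t_p\ne0$, so their rays lie on distinct parallel lines.

If $p\neq q$, the two lines cross in a single point $X$, at height $y_{pq}+\epsilon\,\frac{t_pk(v)-t_qk(w)}{t_p-t_q}$. Subtracting the height of the origin of $r_v$, we see that $X\notin r_v$ if and only if
\begin{equation}\label{eq:test}
(y_{pq}-h_p)\;+\;\epsilon\,\bigl(k(v)-k(w)\bigr)\,\frac{t_q}{t_p-t_q}\;<\;0 .
\end{equation}
As $|t_p-t_q|\ge1$, the second term has absolute value at most $\epsilon(2m+1)T<1$. So if $q$ is not a lower neighbor of $p$, then~\eqref{eq:test} fails by Lemma~\ref{lem:base}. If $q$ is a lower neighbor of $p$, then the first term is zero, and $t_q/(t_p-t_q)<0$ because $t_p$ and $t_q$ have opposite signs. In this case~\eqref{eq:test} holds exactly when $k(v)>k(w)$.

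We have shown that $X\notin r_v$ if and only if $v\to w$. By symmetry, $X\notin r_w$ if and only if $w\to v$. The rays are disjoint exactly when one of them misses $X$, and Lemma~\ref{lem:rule} completes the proof.
\end{proof}

\noindent
We can now state and prove the hardness result.

\begin{theorem}\label{thm:main}
The maximum clique problem is NP-hard in each of the following classes: intersection graphs of upward rays, of grounded segments, and of unit-length segments stabbed by a line. This holds even if the objects are given, with rational coordinates written in binary.
\end{theorem}
\begin{proof}
Let $G$ be an $n$-vertex planar graph of maximum degree at most three, and construct $H$ and the rays $r_v$ as above. There are $O(n^2)$ rays. The ray of a vertex $v$ located at $p$ has origin $\bigl(t_ph_p-t_p^3,\ h_p+\epsilon k(v)\bigr)$ and direction $(t_p,1)$. Since $T\le 6m\cdot4^m$, these numbers have $O(n)$ bits and can be computed in polynomial time.

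By Lemma~\ref{lem:rays}, the intersection graph of the rays is the complement $\overline H$, so its maximum cliques have size $\alpha(H)$. This number determines $\alpha(G)$ by Lemma~\ref{lem:alpha}, and Lemma~\ref{lem:gj} gives NP-hardness for upward rays. The conversions at the start of Section~\ref{sec:hard} give the two statements on segments.
\end{proof}

\section{Conclusion}
The coordinates of our rays have few bits but exponentially large values. It is natural to ask whether the problem stays NP-hard for grounded segments with endpoints on a grid of polynomial size. Keil and Mondal~\cite{KM} ask whether it is APX-hard for upward rays. Our instances cannot show this, since they are complements of planar graphs, where independent set has a polynomial-time approximation scheme~\cite{Baker}.

\begin{thebibliography}{99}

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
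{\em J. ACM}, 41(1):153--180, 1994.

\bibitem{CCL}
S.~Cabello, J.~Cardinal, and S.~Langerman.
The clique problem in ray intersection graphs.
{\em Discrete Comput. Geom.}, 50(3):771--783, 2013.

\bibitem{CFMTV}
J.~Cardinal, S.~Felsner, T.~Miltzow, C.~Tompkins, and B.~Vogtenhuber.
Intersection graphs of rays and grounded segments.
{\em J. Graph Algorithms Appl.}, 22(2):273--295, 2018.

\bibitem{CCJ}
B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson.
Unit disk graphs.
{\em Discrete Math.}, 86(1--3):165--177, 1990.

\bibitem{GO}
A.~Gajentaan and M.~H. Overmars.
On a class of $O(n^2)$ problems in computational geometry.
{\em Comput. Geom.}, 5(3):165--185, 1995.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
The rectilinear Steiner tree problem is NP-complete.
{\em SIAM J. Appl. Math.}, 32(4):826--834, 1977.

\bibitem{Kant}
G.~Kant.
Drawing planar graphs using the canonical ordering.
{\em Algorithmica}, 16(1):4--32, 1996.

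\bibitem{KM}
J.~M. Keil and D.~Mondal.
Finding cliques in geometric intersection graphs with grounded or stabbed constraints.
arXiv:2512.18223, 2025.

\bibitem{KMMN}
J.~M. Keil, D.~Mondal, E.~Moradi, and Y.~Nekrich.
Finding a maximum clique in a grounded 1-bend string graph.
{\em J. Graph Algorithms Appl.}, 26(4), 2022.

\bibitem{KN}
J.~Kratochv\'{\i}l and J.~Ne\v{s}et\v{r}il.
Independent set and clique problems in intersection-defined classes of graphs.
{\em Comment. Math. Univ. Carolin.}, 31(1):85--93, 1990.

\bibitem{MP}
M.~Middendorf and F.~Pfeiffer.
The max clique problem in classes of string-graphs.
{\em Discrete Math.}, 108(1--3):365--372, 1992.

\bibitem{Poljak}
S.~Poljak.
A note on stable sets and colorings of graphs.
{\em Comment. Math. Univ. Carolin.}, 15(2):307--309, 1974.

\bibitem{Valiant}
L.~G. Valiant.
Universality considerations in VLSI circuits.
{\em IEEE Trans. Comput.}, C-30(2):135--140, 1981.

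\end{thebibliography}

\end{document}
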